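# A short proof of the sharp Liouville theorem for Δu + uᵖ|∇u|^q = 0

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short maximum-principle proof of Lu's Liouville theorem for $\Delta u+u^p|\nabla u|^q=0$. The proof covers the whole sharp range of exponents, on every complete manifold with nonnegative Ricci curvature. Its main ingredient is the explicit function $\theta z e^{-\delta z^\delta}$, whose required properties follow from one polynomial identity. The same computation gives the local logarithmic gradient estimate without a blow-up argument.

## 1. Introduction

Let $n\ge2$, $p\in\mathbb R$ and $q\ge0$. Let $M$ be a complete connected Riemannian $n$-manifold without boundary. We consider $C^2$ solutions of

$$\Delta u+u^p|\nabla u|^q=0, \tag{1}$$

with the convention $|\nabla u|^0=1$. Our condition on the exponents is

$$q\ge1\qquad\text{or}\qquad (n-2)(1-q)(p+q-1)<(2-q)^2. \tag{S}$$

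**Theorem 1.** *If (S) holds and $\mathrm{Ric}\ge0$, then every nonnegative solution of (1) on $M$ is constant.*

**Theorem 2.** *Assume (S), and let $\mathrm{Ric}\ge-(n-1)K$ on $B_{2R}(x_0)$, where $K\ge0$. Every positive solution of (1) on $B_{2R}(x_0)$ satisfies*

$$\sup_{B_R(x_0)}\left(\frac{|\nabla u|^2}{u^2}+u^{p-1}|\nabla u|^q\right)\le C(n,p,q)\left(\frac1{R^2}+K\right).$$

Condition (S) is sharp. When it fails, (1) has a nonconstant positive radial solution on $\mathbb R^n$, by Bidaut-Véron, García-Huidobro and Véron [2, Theorem D]. We do not use this fact in the proofs.

### Lu's theorem

The main theorem of Lu [8, Theorem 1.1] says that nonnegative solutions on $\mathbb R^n$ are constant in each of the following cases:

1. $n=2$;
2. $q\ge5/3$;
3. $n\ge3$, $q\le1-1/\sqrt{n-1}$, and (S) holds;
4. $n\ge3$, $q>0$, and $p+q\le\frac{n+2}{n-2}$;
5. $n\ge3$ and $p\le\frac{3\sqrt{n+6}}{2(n-2)}$.

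Each case implies (S), so Theorem 1 contains Lu's theorem. This is immediate in cases 1–3, and in the other two we may assume $q<1$. Case 4 follows from $4(1-q)<(2-q)^2$. For case 5, write (S) as

$$(n-2)p<2+(n-1)(1-q)+\frac1{1-q}.$$

The right side is at least $2+2\sqrt{n-1}$. This exceeds $\frac32\sqrt{n+6}$, because $7n+32\sqrt{n-1}>54$ for $n\ge3$.

Theorem 1 also contains the refinements [8, Theorems 1.3, 1.5 and 2.1], since the regions in [8, Definition 1.4] satisfy (S). Indeed, for $q<1$, the second inequality imposed there on the parameter $y\in(0,2)$ is equivalent to $y<2/(n-(n-1)q)$. This forces $p+q-1<\frac{(2-q)^2}{(n-2)(1-q)}$.

### Previous results

The case $q=0$ goes back to Gidas and Spruck [6]. The case $p=0$, $q>1$ is due to Lions [7]. Filippucci, Pucci and Souplet [5] treated bounded solutions for $q>2$, and Bidaut-Véron [1] removed the boundedness assumption. Partial ranges with $0<q<2$ were obtained in [2], by Ma and Wu, and then by Lu [8]. See [8, 11] for further references.

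Lu's proof also works on manifolds. It controls the ten coefficients of a form of degree nine in several parameter regimes, and cases 4 and 5 rest on computer algebra.

The strongest result we know, with the simplest previous proof, is that of Wu, Yan and Zhu [11]. They prove the Liouville theorem on $\mathbb R^n$, $n\ge3$, under (S) for $0<q<2$. They handle $q=2$ by a separate substitution, and for $q>2$ they quote [1] and a theorem of Lu and Zhu. Thus **the Euclidean statement of Theorem 1 is known**. They also treat the $m$-Laplacian, which we do not.

On manifolds, Theorem 2 was known for $q=0$ [9] and for $p+q<\frac{n+3}{n-1}$ (He–Hu–Wang and [8, Theorem 2.2]). On $\mathbb R^n$, Lu deduced it from the Liouville property by blow-up [8, Theorem 1.6].

### What is new

We share the general scheme of [8] and [11]. One applies the maximum principle to the gradient of a negative power of $u$, multiplied by a function of a scale-invariant ratio. One then concludes with the lower bound for superharmonic functions, as in [10, Lemma 2.3]. The reduction to a one-variable inequality for a bounded multiplier is in [11]. The difficulty in this scheme is to construct the multiplier.

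- **The construction becomes one formula.** In [11], the multiplier is built at the endpoint power of $u$ in three stages: a rational profile, a two-parameter deformation, and a cutoff. Positivity is proved by contradiction in two compactified variables, and then the power is perturbed. We use a different unknown, for which the one-variable inequality reduces to identity (7). We also fix a power away from the endpoint at the start, which leaves a spare square that absorbs all errors. No compactness or perturbation argument remains.
- **One argument covers all exponents.** The cases $q=0$, $q=2$ and $n=2$ need no separate treatment, and $q>2$ needs only a truncation of the same function. In [8], the case $q>2$ requires another gradient estimate, a weak Harnack inequality and a mean value inequality.
- **The results hold on manifolds throughout (S).** To our knowledge, this is new for both theorems.

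Section 2 is the complete proof of Theorem 1. Section 3 proves Theorem 2.

### Standard tools

We use Hopf's lemma, interior Schauder regularity, and Bochner's formula

$$\tfrac12\Delta|\nabla v|^2=|\nabla^2v|^2+\langle\nabla v,\nabla\Delta v\rangle+\mathrm{Ric}(\nabla v,\nabla v).$$

We also use Laplacian comparison: if $\mathrm{Ric}\ge-(n-1)K$ and $r=d(o,\cdot)$, then

$$r\Delta r\le(n-1)(1+\sqrt K\,r). \tag{2}$$

At a cut point $x$ we apply (2) in Calabi's way [3]. That is, we replace $r$ by the smooth upper support function $\tau+d(\gamma(\tau),\cdot)$, where $\gamma$ is a unit-speed minimizing geodesic from $o$ to $x$, and let $\tau\downarrow0$.

## 2. Proof of Theorem 1

A nonnegative solution is superharmonic where it is positive, and its gradient vanishes at its zeros. By Hopf's lemma it is identically zero or everywhere positive. So assume $u>0$.

For later use we allow $\mathrm{Ric}\ge-(n-1)K$; Theorem 1 needs only $K=0$. Unless stated otherwise, positive constants $c,C$ depend only on $n,p,q$.

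### 2.1. A change of variable

By (S), we can fix $k>n-2$ such that either $q\ge1$ or $k(1-q)(p+q-1)\le(2-q)^2$. Put

$$N=k+1,\qquad \varepsilon=\frac1{n-1}-\frac1N>0,\qquad \beta=2-q,\qquad \alpha=k(p+q-1)-\beta.$$

Since $(2-q)^2-(1-q)(3-q)=1$, our choice of $k$ gives

$$(1-q)(\alpha-1)\le1\qquad\text{if }\alpha>1. \tag{3}$$

Write $u=v^{-k}$. On the open set $U=\{\nabla v\ne0\}$, the function $v$ is smooth by Schauder theory, and (1) becomes

$$\Delta v=(N+z)\frac{|\nabla v|^2}{v},\qquad z:=k^{q-1}v^{-\alpha}|\nabla v|^{-\beta}>0. \tag{4}$$

Set $t=\log v$, $\rho=\log|\nabla v|$ and $X=|\nabla t|$. Then

$$\Delta t=(N+z-1)X^2,\qquad \nabla z=-z(\alpha\nabla t+\beta\nabla\rho). \tag{5}$$

### 2.2. Bochner's formula

For a smooth function $s=s(z)$ on $(0,\infty)$, define the vector field $V=\nabla\rho-s(z)\nabla t$ and the functions

$$y=N+z-s,\qquad Q=\varepsilon y^2+\frac yN(z+ks)-z(1-s')(\alpha+\beta s). \tag{6}$$

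**Lemma 3.** *If $s$ and $zs'$ are bounded, then on $U$*

$$\operatorname{div}V\ge QX^2-C(1+z)X|V|-|V|^2-(n-1)K,$$

*where $C$ also depends on these two bounds.*

*Proof.* At a point of $U$, take an orthonormal frame with $e_1=\nabla v/|\nabla v|$. Then $\rho_i=v_{1i}/|\nabla v|$, and Bochner's formula reads

$$|\nabla v|^2\Delta\rho=\sum_{i,j\ge2}v_{ij}^2-v_{11}^2+|\nabla v|(\Delta v)_1+\mathrm{Ric}(\nabla v,\nabla v).$$

Define $a$ by $\rho_1=aX$. By (4) and (5),

$$\sum_{i\ge2}v_{ii}=(N+z-a)X|\nabla v|,\qquad (\Delta v)_1=\big[(N+z)(2a-1)-z(\alpha+\beta a)\big]X^2|\nabla v|,$$

and

$$\operatorname{div}(s\nabla t)=\big[s(N+z-1)-zs'(\alpha+\beta a)\big]X^2.$$

Using $\sum_{i,j\ge2}v_{ij}^2\ge\frac1{n-1}\big(\sum_{i\ge2}v_{ii}\big)^2$, we get $\operatorname{div}V\ge D(a)X^2-(n-1)K$, where

$$D(a)=\frac{(N+z-a)^2}{n-1}-a^2+(N+z)(2a-1)-s(N+z-1)-z(1-s')(\alpha+\beta a).$$

At $a=s$ this equals

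$$D(s)=\frac{y^2}{n-1}+(s-1)y-z(1-s')(\alpha+\beta s)=Q,$$

because $\frac yN+s-1=\frac{z+ks}N$. The polynomial $D$ has degree at most two in $a$, its $a^2$ coefficient is at least $-1$, and $|D'(s)|\le C(1+z)$. Hence

$$D(a)\ge Q-C(1+z)|a-s|-(a-s)^2.$$

Finally, $|a-s|X=|\langle V,e_1\rangle|\le|V|$. ∎

### 2.3. The choice of $s$

**Lemma 4.** *There is a smooth function $s\ge0$ on $(0,\infty)$, depending only on $n,p,q$, such that:*

*(a) $s$ and $zs'$ are bounded, and $\int_0^\infty s(z)\,dz/z<\infty$;*

*(b) $Q\ge c(1+z)^2$;*

*(c) either $s\equiv0$, or $\alpha>1$ and $\inf(\alpha+\beta s)>0$.*

*Proof.* If $\alpha\le1$, take $s\equiv0$. Then $y=N+z$ and $Q=\varepsilon y^2+z(y/N-\alpha)\ge\varepsilon(1+z)^2$.

Let $\alpha>1$. Take

$$s=\sigma z,\qquad \sigma=\theta e^{-\delta z^\delta},\qquad\text{where}\quad \theta=\frac{\alpha-1}{\alpha+k},\quad \delta=\frac{\varepsilon(1-\theta)^2}{2(2\alpha+k+|\beta|)}.$$

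Both $\theta$ and $\delta$ lie in $(0,1)$, and (a) is clear. Since $s\le\theta z$, we have $y\ge(1-\theta)(1+z)$. The inequalities $1-e^{-x}\le x$ and $xe^{-x}\le1$, at $x=\delta z^\delta$, give

$$0\le\theta-\sigma\le\delta(1+z),\qquad |z\sigma'|\le\delta.$$

Substituting $s=\sigma z$ in (6) gives the identity

$$Q=\varepsilon y^2+\frac{1-\sigma}N\big[1+(k-N\beta)\sigma\big]z^2-(\alpha+k)(\theta-\sigma)z+z^2\sigma'(\alpha+\beta\sigma z). \tag{7}$$

The square bracket is affine in $\sigma$ and equals $1$ at $\sigma=0$. At $\sigma=\theta$ it equals

$$\frac N{\alpha+k}\big(1-(1-q)(\alpha-1)\big),$$

which is nonnegative by (3). So the second term of (7) is nonnegative, and

$$Q\ge\big[\varepsilon(1-\theta)^2-\delta(2\alpha+k+|\beta|)\big](1+z)^2=\tfrac12\varepsilon(1-\theta)^2(1+z)^2.$$

This proves (b). If $q\le2$, then $\beta\ge0$ and (c) holds too.

If $q>2$, we truncate. Put $b=(\alpha-1)/|\beta|$. Choose a smooth function $\Gamma$ on $[0,\infty)$ with

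$$\Gamma(x)=x\ \text{ on }[0,b],\qquad 0\le\Gamma'\le1,\qquad \sup\Gamma<\alpha/|\beta|,$$

and take $s=\Gamma(\sigma z)$ instead. Then $0\le s\le\sigma z$, and (a) and (c) hold. Where $\sigma z\le b$, the value of $Q$ is unchanged. Elsewhere $0<\alpha+\beta s\le1$, $s'\ge-\delta$ and $y\ge N$, so (6) gives

$$Q\ge\varepsilon y^2+z-(1+\delta)z\ge\tfrac12\varepsilon(1-\theta)^2(1+z)^2.\qquad∎$$

### 2.4. The maximum principle

Fix $s$ as in Lemma 4, and define

$$\psi(z)=\int_0^z\frac{s(\zeta)}{\alpha+\beta s(\zeta)}\,\frac{d\zeta}\zeta,\qquad \mu=1+\frac{\beta s}\alpha,\qquad G=|\nabla v|\,e^{\psi(z)}.$$

If $s\equiv0$, this means $\psi=0$ and $\mu=1$. By (a) and (c),

$$c\le\mu\le C,\qquad |\nabla v|\le G\le C|\nabla v|. \tag{8}$$

In particular, $G$ extends continuously by zero outside $U$.

Let $P=\log G=\rho+\psi(z)$ on $U$. By (5) and the boundedness of $s$ and $zs'$,

$$V=\mu\nabla P,\qquad |\nabla\mu|\le C|\nabla\log z|\le C(X+|V|).$$

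Now $\mu\Delta P=\operatorname{div}V-\langle\nabla\mu,\nabla P\rangle$. Therefore Lemma 3, property (b) and Young's inequality give

$$\Delta P\ge c(1+z)^2X^2-C|\nabla P|^2-CK\qquad\text{on }U. \tag{9}$$

We localize as in Cheng and Yau [4]. Suppose that $u$ is a positive solution near $\overline B_R=\overline{B_R(o)}$, that $u$ is not constant on $B_R$, and that $KR^2\le1$. Put $\eta=1-r^2/R^2$. Then $|\nabla\eta|\le2/R$, and $-\Delta\eta\le4n/R^2$ by (2).

For $\nu>0$, the function $\eta^\nu G$ attains a positive maximum over $\overline B_R$ at a point $x_*\in B_R\cap U$. At that point,

$$|\nabla P|=\nu|\nabla\log\eta|\le\frac{2\nu}{R\eta},\qquad \Delta P\le-\nu\Delta\log\eta\le\frac{C\nu}{R^2\eta^2}.$$

Inserting these bounds in (9) yields

$$\eta(1+z)X\le C_\nu/R\qquad\text{at }x_*. \tag{10}$$

Take $\nu=1$. By (8), on $B_R$ we have $\eta|\nabla v|\le(\eta G)(x_*)\le C(\eta Xv)(x_*)$. Hence

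$$\eta\,|\nabla v|\le\frac CR\,\max_{\overline B_R}v\qquad\text{on }B_R. \tag{11}$$

This also holds, trivially, if $u$ is constant on $B_R$.

### 2.5. Conclusion

Now let $K=0$ and let $u$ be defined on all of $M$. Fix $j$ with $n-2<j<k$. By (2), for $r>0$,

$$\Delta r^{-j}=jr^{-j-2}(j+1-r\Delta r)>0. \tag{12}$$

The function $u$ is positive and superharmonic, and $r^{-j}\to0$ as $r\to\infty$. So the maximum principle gives

$$u\ge\big(\min_{\overline B_1}u\big)\,r^{-j}\qquad\text{for }r\ge1.$$

Thus $\max_{\overline B_R}v=O(R^{j/k})=o(R)$. Letting $R\to\infty$ in (11) gives $\nabla v\equiv0$. This proves Theorem 1. ∎

**Remark.** For $q<2$, the undamped choice $s=\theta z$ gives $G^\beta=|\nabla v|^\beta+\mathrm{const}\cdot v^{-\alpha}$. This is the unperturbed auxiliary function from which both [8] and [11] start. It does not vanish at critical points, so (8) fails. The factor $e^{-\delta z^\delta}$ restores (8), and it varies so slowly in $\log z$ that it costs only $O(\delta)(1+z)^2$ in (7).

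## 3. Proof of Theorem 2

Keep $j\in(n-2,k)$, and put $\kappa=\min\{1,\frac{j+2-n}{4(n-1)}\}$. It suffices to prove the bound $C/R^2$ at a point $o$, assuming that the hypotheses hold near $\overline{B_{2R}(o)}$ and that $\sqrt K R\le\kappa$. The theorem then follows by applying this at each point of $B_R(x_0)$ with radius $\min\{R/4,\kappa/\sqrt K\}$.

**The logarithmic gradient.** By (2) and the choice of $\kappa$, inequality (12) holds on $B_{2R}\setminus\{o\}$. For $0<\lambda\le\frac12$, the maximum principle gives

$$u\ge\big(\min_{\overline B_{\lambda R}}u\big)(\lambda R)^j\big(r^{-j}-(2R)^{-j}\big)\qquad\text{for }\lambda R\le r\le2R.$$

Writing $W(\tau)=\max_{\overline B_\tau}v$, we deduce $W(R)\le C\lambda^{-j/k}W(\lambda R)$. Integrating (11) along minimizing geodesics from $o$ gives $W(\lambda R)\le v(o)+C\lambda W(R)$. Hence

$$W(R)\le C\lambda^{-j/k}v(o)+C\lambda^{1-j/k}W(R).$$

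Since $j<k$, a small fixed $\lambda$ gives $W(R)\le Cv(o)$. Then (11) gives $X(o)\le C/R$, which is the required bound for $|\nabla u|/u=kX$.

Applying this at each point of $B_R$, with radius $R/2$, gives $X\le C/R$ on $B_R$. Integration yields the Harnack inequality

$$c\,u(o)\le u\le C\,u(o)\qquad\text{on }B_R. \tag{13}$$

**The source term.** Put $L=u^{p-1}|\nabla u|^q=-\Delta u/u$. On $U$ we have $L=kzX^2$.

Suppose first that $q>0$. We may assume $o\in U$, since otherwise $L(o)=0$. Take $\nu=2/q$ in Section 2.4, so that $G(o)^q\le(\eta^2G^q)(x_*)$. By (8) and (13), the values of $L/G^q$ at $o$ and $x_*$ are comparable. Hence, by (10),

$$L(o)\le C(\eta^2L)(x_*)\le C\big(\eta^2(1+z)^2X^2\big)(x_*)\le C/R^2.$$

If $q=0$, let $x_1$ be a maximum point of $\eta/u$ on $\overline B_R$. By (13), $\eta(x_1)\ge u(x_1)/u(o)\ge c$. A positive multiple of $\eta$ touches $u$ from below at $x_1$, so at that point

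$$u^{p-1}=-\frac{\Delta u}u\le-\frac{\Delta\eta}\eta\le\frac C{R^2}.$$

By (13) again, $L(o)=u(o)^{p-1}\le C/R^2$. ∎
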